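\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\Loc{\mathbf{Loc}}
\def\RC{\mathbf{RC}}
\def\CC{\mathbf{C}}
\def\CAT{\mathbf{CAT}}
\def\HK{\mathsf{HK}}
\def\calHK{\mathcal{HK}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\DDD{\mathfrak{D}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\P{\mathcal{P}}
\def\U{\mathcal{U}}
\def\id{\mathrm{id}}
\def\pl{\mathrm{pl}}
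\def\sph{\mathrm{sph}}
\def\vN{\mathrm{vN}}
\def\Hom{\mathrm{Hom}}
\newcommand\ovr[1]{\overline{#1}}
\def\sk{\vspace{2mm}}

\title{Descent and gluing for Haag-Kastler nets\\ of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper proves a model-independent local-to-global theorem for algebraic quantum field theories. Consider a locally covariant theory of von Neumann algebras, in any dimension, whose net on the Minkowski spacetime has the split property and satisfies Haag duality for regions of arbitrary topology. We show that it satisfies descent for every open cover of every globally hyperbolic spacetime. There are three companion results: 1.)~Such a theory which is given only on spacetimes with Cauchy surfaces in $\bbR^n$ extends to all spacetimes if and only if it satisfies descent, and the extension is unique. 2.)~Nets which are locally isomorphic to such theories form a stack, in which gluing preserves isotony and local normality. 3.)~Haag duality holds on every spacetime, and every compact Cauchy surface carries a unique Hilbert space of states. The proofs use surgery on Cauchy surfaces.
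\end{abstract}

\tableofcontents

\section{Introduction and summary}
Algebraic quantum field theory (AQFT), as founded by Haag and Kastler \cite{HaagKastler}, describes a quantum field through the algebras of observables of bounded regions in the Minkowski spacetime. Brunetti, Fredenhagen and Verch \cite{BFV} extended this description to theories which are defined coherently on all globally hyperbolic spacetimes. Both frameworks are meant to express locality, yet neither says that a theory is determined by its behavior in small regions. Benini, Grant-Stuart and Schenkel \cite{BGS} supplied such an axiom. Their \textit{descent condition} asks that, for each open cover, a theory is generated by its restrictions to the patches, with Einstein causality as the only further relation. They proved that the theories on relatively compact regions which satisfy descent form a stack, so that local theories can be glued, and they verified descent for the Klein-Gordon field. A related gluing construction is due to Anastopoulos and Benini \cite{AB}.
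\sk

Two basic questions remain. The first is which theories satisfy descent. The verification in \cite{BGS} starts from a presentation by generators and relations, which is not available for a general theory. The second is whether the glued object is a quantum theory. It is a colimit of algebras, and its construction does not show that the local algebras embed into it or that it has any states. The same difficulty affects Fredenhagen's universal algebra \cite{Fredenhagen,Lang,BSW}, and such universal algebras can indeed degenerate \cite{RV}. Both questions are sharpest for nets of von Neumann algebras, which lie outside the scope of \cite{BGS}. There descent includes an analytic statement: a representation which is normal on small regions is normal on all relatively compact ones.
\sk

The aim of this paper is to answer both questions from two classical axioms, which we impose only on the Minkowski spacetime. These are the split property and Haag duality, the latter for bounded regions of arbitrary topology. We call a theory with these properties \textit{complete}, borrowing a term from the literature on generalized symmetries \cite{CHMP}. Let $n+1\geq 2$ be the spacetime dimension, and call a spacetime \textit{planar} if its Cauchy surfaces are diffeomorphic to open subsets of $\bbR^n$. Our results for locally covariant theories of von Neumann algebras are the following.
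\begin{itemize}
\item[(1)] Every complete theory satisfies descent, for all covers of all globally hyperbolic spacetimes (Theorem \ref{theo:descent}).
\item[(2)] A complete theory which is given only on planar spacetimes extends to all spacetimes if and only if it satisfies descent. The extension is unique, and it satisfies isotony and the time-slice axiom. Moreover, if the theory can be defined on the spatial topologies $S^j\times S^{n-j}$, then it can be defined on all (Theorem \ref{theo:extension}). In four dimensions the test cases are $S^1\times S^2$ and $S^3$.
\item[(3)] The nets of von Neumann algebras which are locally isomorphic to complete theories form a stack (Theorem \ref{theo:stack}).
\item[(4)] A complete theory satisfies Haag duality on every spacetime, and its algebra on a compact Cauchy surface is a type I factor (Theorem \ref{theo:Hilbert}).
\end{itemize}
No Lagrangian, point-like field or stress-energy tensor is assumed. Haag duality is a real restriction, and it cannot be dropped: the even part of the Klein-Gordon field is split but violates descent, see Example \ref{ex:even}. We treat only bosonic theories.
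\sk

Let us describe the idea of the proof. The split property and duality allow one to cut a net along a \textit{closed} hypersurface, by means of a type I factor. This does not suffice to decompose a general region, because the cross section of a handle has a boundary. Local covariance removes the obstacle. We perform a surgery next to the handle and reroute the handle through the new piece, which is bounded by a closed hypersurface and can therefore be split off. The outcome is a statement about the original net, the \textit{cutting property}: a unitary which is localized in a ball, and acts also on an auxiliary Hilbert space, moves the observables of a thin handle into the region where it is attached. Applying this to the simplices of a fine triangulation transfers all observables of a compact region to the auxiliary space, by finitely many unitaries of small support. Existence and uniqueness of glued representations both follow.
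\sk

The closest earlier result that we know is Henriques' theorem \cite{Henriques} that a conformal net of finite index is a colimit of its algebras on small intervals. Its proof also uses cutting and gluing, in one dimension, where cross sections have no boundary. In the same setting, Kawahigashi, Longo and M\"uger \cite{KLM} related duality for disconnected regions to the absence of superselection sectors. Representations which detect the fundamental group of spacetime were studied by Brunetti and Ruzzi \cite{BR}. Our use of intermediate type I factors goes back to Doplicher and Longo \cite{DL}. The transfer of properties from flat to curved spacetimes follows the deformation argument of \cite{FNW}, as Fewster \cite{Fewster} applied it to the split property. Auxiliary systems and products of local unitaries are familiar tools for quantum cellular automata \cite{GNVW,FHH}. To our knowledge, the cutting property and the results (1)--(4) are new.
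\sk

The paper is organized as follows. Section \ref{sec:prelim} introduces nets, descent and completeness, and it transfers completeness from the Minkowski spacetime to all planar ones. Section \ref{sec:cutting} establishes the cutting property. Section \ref{sec:reps} derives from it the uniqueness and existence of local representations, first on Cauchy surfaces and then on spacetimes. Section \ref{sec:stack} proves the main theorems and discusses examples. Appendix \ref{app:geometry} contains two facts from Lorentzian geometry.

\section{\label{sec:prelim}Preliminaries}

\subsection{Nets, theories and descent}
We fix $n\geq 1$. As in \cite{BGS}, the objects of $\Loc$ are the oriented, time-oriented and globally hyperbolic Lorentzian manifolds of dimension $n+1$, not necessarily connected. Its morphisms are the isometric embeddings which preserve both orientations and have causally convex open image. We write $\RC(M)$ for the directed set of relatively compact causally convex opens in $M$, and $D(-)$ for Cauchy developments. The notation $X\Subset Y$ means that the closure of $X$ is a compact subset of $Y$. All Cauchy surfaces are smooth and spacelike.
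\sk

Homomorphisms and representations of von Neumann algebras are normal and unital, Hilbert spaces are non-zero, and $\otimes$ is the von Neumann tensor product. We use two standard facts.
\begin{itemize}
\item[(T1)] Let $F\cong\B(\K)$ be a type I subfactor of a von Neumann algebra. If a von Neumann subalgebra $\N$ commutes with $F$, then $\N\vee F\cong\N\otimes\B(\K)$. If a von Neumann subalgebra $\P$ contains $F$, then $\P=(\P\cap F')\vee F$.
\item[(T2)] Two faithful representations of a von Neumann algebra on separable Hilbert spaces become unitarily equivalent after tensoring with the identity on $\ell^2$.
\end{itemize}

\begin{defi}\label{def:net}
A \textit{net} on $M\in\Loc$ is a functor $\AAA$ from $\RC(M)$ to non-zero von Neumann algebras with separable predual which satisfies the following axioms:
\begin{itemize}
\item[(i)] Isotony: All maps $\AAA(O)\to\AAA(O')$ are injective. We regard them as inclusions.
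\item[(ii)] Einstein causality: The algebras of causally disjoint regions commute.
\item[(iii)] Time-slice: $\AAA(O)=\AAA(O')$ if $O\subseteq O'$ contains a Cauchy surface of $O'$.
\item[(iv)] Additivity: $\AAA(O)=\bigvee_k\AAA(O_k)$ if $O=\bigcup_kO_k$.
\end{itemize}
Nets and natural transformations form a category $\HK^{\vN}(M)$. Pullback along $\Loc$-morphisms defines a $2$-functor $\HK^{\vN}:\Loc^{\mathrm{op}}\to\CAT$.
\end{defi}

If $O\subseteq D(O')$, then $O'$ is Cauchy in the causally convex hull of $O\cup O'$, see \cite[Appendix B]{BGS}. Hence
\begin{flalign}\label{eqn:timeslice}
O\subseteq D(O')\quad\Longrightarrow\quad\AAA(O)\subseteq\AAA(O')\quad.
\end{flalign}

We denote by $\Loc_\pl\subseteq\Loc_\sph\subseteq\Loc$ the full subcategories of spacetimes whose Cauchy surfaces embed as open subsets into $\bbR^n$, respectively into $S^j\times S^{n-j}$ for some $1\leq j\leq n$. Both are closed under passing to causally convex opens, because the flow of a timelike vector field embeds a Cauchy surface of the subregion into one of the ambient spacetime.

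\begin{defi}
Let $\CC$ be one of $\Loc_\pl$, $\Loc_\sph$ and $\Loc$. A \textit{theory} on $\CC$ is a point of $\HK^{\vN}$ over $\CC$. Explicitly, it consists of nets $\AAA_M$, for $M\in\CC$, and isomorphisms $\alpha_f:\AAA_M\to f^\ast\AAA_N$, for $f:M\to N$ in $\CC$, such that $\alpha_{gf}=f^\ast(\alpha_g)\,\alpha_f$.
\end{defi}

This is the description of locally covariant theories from \cite[Section 3]{BGS}, with values in von Neumann algebras. Theories of this kind arise from $C^\ast$-algebraic ones with a locally quasi-equivalent state space \cite{BFV} by taking local weak closures.
\sk

Let $\U$ be a cover of $M$ by causally convex opens, called \textit{patches}. A region is \textit{small} if it belongs to $\RC(U)$ for some patch $U$. A \textit{descent datum} for $\U$ is a functor $\DDD$ on the small regions which restricts to a net on each patch. Up to equivalence, this is a family of nets on the patches with a cocycle of isomorphisms on the overlaps. A net on $M$ restricts to a descent datum for every cover.

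\begin{defi}\label{def:localrep}
Let $\DDD$ be a descent datum on $M$, and let $\Omega\subseteq M$ be open. A \textit{local family} $\pi$ on $\Omega$ consists of a cover of $\Omega$ by causally convex opens, each contained in a patch, and of representations $\pi_O$ of $\DDD(O)$ on a fixed Hilbert space, for all $O$ which are small for this cover. The $\pi_O$ must be compatible with inclusions. We call $\pi$ a \textit{local representation} if the ranges of $\pi_O$ and $\pi_{O'}$ commute whenever $O$ and $O'$ are causally disjoint.
\end{defi}

We identify local families which agree on a common refinement of their covers. For an open $\Omega'\subseteq\Omega$, let $\pi(\Omega')$ be the von Neumann algebra generated by the ranges of $\pi_O$, for all small $O\Subset\Omega'$. By additivity, it does not change under refinement, and it is additive in $\Omega'$. Two local families $\pi$ and $\pi'$ are \textit{equivalent on $\Omega'$} if there exists an isomorphism $\pi(\Omega')\to\pi'(\Omega')$ which sends each $\pi_O(a)$ to $\pi'_O(a)$. When $\DDD(O)$ is defined, we say that $\pi$ \textit{extends to $O$} if a representation of $\DDD(O)$ agrees with $\pi$ on all small subregions. Such a representation is unique by additivity.

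\begin{defi}\label{def:descent}
A net on $M$ \textit{satisfies descent} if each of its local representations on $M$ extends to all $O\in\RC(M)$. A theory on $\CC$ satisfies descent if $\AAA_M$ does, for all $M\in\CC$.
\end{defi}

\begin{rem}\label{rem:counit}
Write $j_\U^\ast$ for the restriction of nets to descent data. By the Yoneda lemma, the descent condition of \cite[Section 4.3]{BGS} says that
\begin{flalign}\label{eqn:hombijection}
\Hom(\AAA,\BBB)~\longrightarrow~\Hom\big(j_\U^\ast\AAA,\,j_\U^\ast\BBB\big)
\end{flalign}
is bijective, for all $\BBB$ and all $\U$. This holds in $\HK^{\vN}(M)$ if $\AAA$ and its restrictions to causally convex opens satisfy Definition \ref{def:descent}. Indeed, let $O\Subset O^+$ in $\RC(M)$. A morphism of descent data, followed by a faithful representation of $\BBB(O^+)$, is a local representation of $\AAA$ on $O^+$. It extends to $O$, and by additivity the extension takes values in $\BBB(O)$ and is unique and natural.
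\end{rem}

\subsection{Restriction to Cauchy surfaces}
Let $\AAA$ be a net on $M$, and let $\Sigma\subset M$ be a Cauchy surface. For an open $V\Subset\Sigma$ we set $\AAA(V):=\AAA(O)$, where $O\in\RC(M)$ has $V$ as a Cauchy surface, and we set $\AAA(\varnothing):=\bbC$. By Lemma \ref{lem:thin}, one can find such an $O$ inside any neighborhood of $V$, and by \eqref{eqn:timeslice} the choice does not matter. The resulting \textit{spatial net} is isotonous, and the algebras of disjoint opens commute. It is also additive: if $V=\bigcup_kV_k$, choose $O$ inside the union of regions which represent the $V_k$.
\sk

The same construction applies to descent data, for $V$ relatively compact in a patch. All terminology of Definition \ref{def:localrep} and of the paragraph after it will also be used for opens in $\Sigma$, with ``disjoint'' in place of ``causally disjoint''. A local representation on $M$ restricts to one on $\Sigma$.

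\begin{lem}\label{lem:spatialdescent}
Let $\AAA$ be a theory on $\CC$ which satisfies descent, and let $W$ be an open subset of a Cauchy surface of some $M\in\CC$. Then every local representation $\pi$ on $W$ extends to all $V\Subset W$.
\end{lem}
\begin{proof}
By paracompactness, $W$ has an open cover $\{V_k\}$ such that $V_k\cup V_l$ is small for $\pi$ whenever $V_k\cap V_l\neq\varnothing$. For $O\in\RC(D(V_k))$, restrict $\pi$ from $\AAA(V_k)$ to $\AAA(O)$ by \eqref{eqn:timeslice}. If $V_k$ meets $V_l$, then the prescriptions for $k$ and $l$ are restrictions of one representation, so they are compatible and respect Einstein causality. Otherwise $D(V_k)$ and $D(V_l)$ are disjoint and the prescriptions commute. We obtain a local representation on $\bigcup_kD(V_k)$. By Lemma \ref{lem:thin}, this set contains a spacetime with Cauchy surface $W$, to which we apply descent.
\end{proof}

Near a compact subset of $\Sigma$, the metric has the form $-dt^2+k_t$ in Gaussian normal coordinates. Let $\Sigma'\subset M'$ be another Cauchy surface. We call an orientation preserving open embedding $\iota:W\to\Sigma'$ of an open $W\subseteq\Sigma$ \textit{isometric} if $\iota^\ast k'_t=k_t$ for small $t$, locally uniformly on $W$. By Lemma \ref{lem:germs}, a theory then provides isomorphisms
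\begin{flalign}\label{eqn:covariance}
\AAA_M(V)\,\cong\,\AAA_{M'}(\iota V)\quad,\qquad V\Subset W\quad,
\end{flalign}
which are compatible with inclusions, restrictions and composition.

\subsection{The split property and Haag duality}
\begin{defi}\label{def:complete}
A spatial net on $\Sigma$ is \textit{complete} if it has the following properties:
\begin{itemize}
\item[(S)] For all opens $V\Subset V'\Subset\Sigma$, there exists a type I factor $F$ with $\AAA(V)\subseteq F\subseteq\AAA(V')$.
\item[(D)] For all opens $X,Y,Z\Subset\Sigma$ with $\ovr{Y}\subseteq X\cup Z$, one has $\AAA(Y)\cap\AAA(X)'\subseteq\AAA(Z)$.
\end{itemize}
A theory is \textit{complete} if its spatial net on the time-zero plane of the Minkowski spacetime is.
\end{defi}

\begin{rem}\label{rem:duality}
Property (D) is a weak form of Haag duality. Suppose that, in the vacuum representation, $\AAA(V)$ is the commutant of the algebra generated by $\bbR^n\setminus\ovr{V}$, for all bounded $V$ with smooth boundary. Choose such a $V$ with $\ovr{Y}\setminus X\subseteq V\subseteq Z$. Then $\bbR^n\setminus\ovr{V}$ is covered by $X$ and $\bbR^n\setminus\ovr{Y}$. By additivity, $\AAA(Y)\cap\AAA(X)'$ commutes with its algebra, which gives (D).
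\end{rem}

\begin{propo}\label{prop:transfer}
The spatial nets of a complete theory are complete on all Cauchy surfaces of all planar spacetimes.
\end{propo}
\begin{proof}
Identify $\Sigma$ with an open subset of $\bbR^n$, preserving orientations. Let $K\subset\Sigma$ be a compact neighborhood of the closures of the sets in (S) or (D). For small $\tau>0$, cutoff functions give Riemannian metrics $k'_t$ on $\bbR^n$, $t\in\bbR$, which agree with $k_t$ near $\{0\}\times K$ and are Euclidean for $t\leq-\tau/2$. They can be chosen bounded below by a positive multiple of the Euclidean metric which is independent of $\tau$. The spacetime $(\bbR\times\bbR^n,-dt^2+k'_t)$ is globally hyperbolic, since its cones lie inside those of a flat metric. Let $\AAA_+$ and $\AAA_-$ be its spatial nets at $t=0$ and $t=-\tau$. By \eqref{eqn:covariance}, $\AAA_-$ is the Minkowski net and $\AAA_+$ agrees with the given net on $K$. Given $\epsilon>0$, take $\tau$ so small that causal curves between the two surfaces move less than $\epsilon$ in $\bbR^n$. Writing $V^\epsilon$ for the $\epsilon$-neighborhood of $V$, we obtain from \eqref{eqn:timeslice} that $\AAA_\pm(V)\subseteq\AAA_\mp(V^\epsilon)$.

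For (S), choose $\epsilon$ with $V^{3\epsilon}\subseteq V'$. There exists a type I factor $F$ such that
\begin{flalign}
\AAA_+(V)\subseteq\AAA_-(V^\epsilon)\subseteq F\subseteq\AAA_-(V^{2\epsilon})\subseteq\AAA_+(V')\quad.
\end{flalign}
For (D), choose opens $X_1\Subset X$ and $Z_1\Subset Z$ which cover $\ovr{Y}$. For small $\epsilon$ they cover the closure of $Y^\epsilon$, and $X_1^\epsilon\subseteq X$ and $Z_1^\epsilon\subseteq Z$. Then
\begin{flalign}
\AAA_+(Y)\cap\AAA_+(X)'\subseteq\AAA_-(Y^\epsilon)\cap\AAA_-(X_1)'\subseteq\AAA_-(Z_1)\subseteq\AAA_+(Z)\quad,
\end{flalign}
which completes the proof.
\end{proof}

The next lemma cuts a complete net along a closed hypersurface. We abbreviate $\AAA(\{r<2\})$ to $\AAA(r<2)$, and similarly for other sets.
\begin{lem}\label{lem:collar}
Let $\AAA$ be a complete spatial net on $\Sigma$, and let $r:\Sigma\to\bbR$ be continuous with $\{r\leq7\}$ compact. Then there exist commuting type I factors $F$ and $E$ such that
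\begin{flalign}
F\subseteq\AAA(r<3)\quad,\qquad
\AAA(3<r<5)\subseteq E\subseteq\AAA(1<r<7)\quad,\qquad
\AAA(r<5)\subseteq F\vee E\quad.
\end{flalign}
\end{lem}
\begin{proof}
By (S), choose type I factors with $\AAA(r<2)\subseteq F\subseteq\AAA(r<3)$ and $\AAA(r<5)\subseteq F_+\subseteq\AAA(r<6)$. Then $E:=F'\cap F_+$ is a type I factor and $F_+=F\vee E$. It contains $\AAA(3<r<5)$, which commutes with $F$. Finally, $E\subseteq\AAA(r<6)\cap\AAA(r<2)'\subseteq\AAA(1<r<7)$ by (D).
\end{proof}

\section{\label{sec:cutting}Cutting handles}

\subsection{The cutting property}
For $0\leq j\leq n$, we write points of $\bbR^n$ as $z=(x,y)\in\bbR^j\times\bbR^{n-j}$ and set
\begin{flalign}
B_a:=\{|z|<a\}\quad,\qquad T_\delta:=\{|y|<\delta\}\quad,\qquad L:=\{1<|x|<9,~|y|<1\}\quad.
\end{flalign}
One should think of $T_\delta\cap B_9$ as a thin handle of index $j$ and of $L$ as the region where it is attached. For $j=0$, the set $L$ is empty.

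\begin{defi}\label{def:cutting}
A theory on $\Loc_\pl$ has the \textit{cutting property} if the following holds for every Cauchy surface of a planar spacetime, every chart $\bbR^n\subseteq\Sigma$ and every $0\leq j\leq n$. There exist $\delta\in(0,1)$, a separable Hilbert space $\K$ and a unitary $u\in\AAA(B_7)\otimes\B(\K)$ such that
\begin{flalign}\label{eqn:cutting}
u\,\big(\AAA(T_\delta\cap B_9)\otimes1\big)\,u^\ast\,\subseteq\,\AAA(L)\otimes\B(\K)\quad.
\end{flalign}
\end{defi}

\begin{theo}\label{theo:cutting}
Let $\AAA$ be a complete theory on $\Loc_\pl$ which either satisfies descent or extends to a theory on $\Loc_\sph$. Then $\AAA$ has the cutting property.
\end{theo}

For $j=0$, take $\AAA(B_1)\subseteq F\subseteq\AAA(B_2)$ with $F\cong\B(\K)$, and let $u\in F\otimes\B(\K)$ be the flip. For the rest of this section we fix a chart and $j\geq1$.

\subsection{Surgery}
\begin{constr}\label{constr:surgery}
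Let $\rho:=\big((|x|-2)^2+|y|^2\big)^{1/2}$ be the distance to the sphere $\{|x|=2,\,y=0\}$. Note that $\{\rho<1\}\subseteq L\cap B_4$. We glue
\begin{flalign}
B_{13}\cap\{\rho>\tfrac12\}\qquad\text{to}\qquad X':=\{\xi\in\bbR^j:|\xi|<3\}\times S^{n-j}
\end{flalign}
by identifying $\{\tfrac12<\rho<1\}$ with $\{\tfrac52<|\xi|<3\}$ through
\begin{flalign}\label{eqn:gluingmap}
(x,y)~\longmapsto~\Big((2+\rho)\frac{x}{|x|}~,~\frac{(|x|-2,\,y)}{\rho}\Big)\quad.
\end{flalign}
The result $\Sigma'$ is obtained by surgery on a standardly framed sphere. It is therefore oriented and diffeomorphic to $S^j\times S^{n-j}$ with a point removed. The piece $X'$ embeds into $\bbR^{j-1}\times\bbR^{n-j+1}=\bbR^n$. The formulas $r:=16\rho-8$ and $r:=16|\xi|-40$ define a continuous function on $\Sigma'$. The retained part of $B_{13}$ is $\{r>0\}$, and $X'=\{r<8\}$.

We now reroute the handle through $X'$. Choose smooth radial functions $\kappa>0$ and $\chi$ on $\bbR^j$, with $\kappa=|x|-2$ and $\chi=1$ for $|x|\geq2.4$, and $\chi=0$ for $|x|\leq2.3$. For $|x|<2.9$ and small $|y|$, set
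\begin{flalign}
\iota(x,y):=\Big(x+\chi(x)\,(\rho+2-|x|)\frac{x}{|x|}~,~\frac{(\kappa(x),y)}{|(\kappa(x),y)|}\Big)\,\in\,X'\quad.
\end{flalign}
This agrees with \eqref{eqn:gluingmap} for $|x|\geq2.4$. Along $y=0$ it is the embedding $x\mapsto(x,(1,0))$, and its differential there is invertible. For small $\delta$, it therefore extends by the identity to an open embedding
\begin{flalign}
\iota\,:\,R:=B_{13}\cap\big(\{|z|>3.5\}\cup T_{2\delta}\big)~\longrightarrow~\Sigma'\quad.
\end{flalign}
If $r(\iota(z))>0$, then $\iota(z)=z$. If moreover $z\in T_{2\delta}$, then $|x|>2.4$.

The metrics $k_t$ on $\{r>0\}$ and $\iota_\ast k_t$ on $\iota(R)$ thus agree on the overlap. We carry out the construction with a slightly larger $R$ and use a partition of unity. This gives metrics $k'_t$ on $\Sigma'$ for which both $\iota$ and the inclusion of $\{r>\tfrac12\}$ are isometric. By Lemma \ref{lem:germs}, $\Sigma'$ is a Cauchy surface of a spacetime in $\Loc_\sph$, and $X'$ is a Cauchy surface of a planar subregion.
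\end{constr}

By Proposition \ref{prop:transfer}, the spatial net on $X'$ is complete. Let $F\cong\B(\K_0)$ and $E$ be the factors which Lemma \ref{lem:collar} provides for $(X',r)$. The factor $F$ belongs to the new piece. In contrast, $E\subseteq\AAA(1<r<7)$ is identified by \eqref{eqn:covariance} with a subalgebra of $\AAA(\rho<1)$ on the \textit{original} Cauchy surface. Hence we have a homomorphism
\begin{flalign}\label{eqn:inner}
\AAA(r<5)\,\subseteq\,E\vee F\,\cong\,E\otimes\B(\K_0)\,\subseteq\,\AAA(\rho<1)\otimes\B(\K_0)\quad.
\end{flalign}
For $V\Subset R$, we define $\theta:\AAA(V)\to\AAA(B_{13})\otimes\B(\K_0)$ in two cases:
\begin{itemize}
\item[(a)] If $\iota(V)\subseteq\{r<5\}$, then $\theta$ is $\AAA(V)\cong\AAA(\iota V)$ followed by \eqref{eqn:inner}.
\item[(b)] If $\iota(V)\subseteq\{r>3\}$, then $\theta(a):=a\otimes1$.
\end{itemize}
The two definitions agree when both apply, since $\AAA(3<r<5)\subseteq E$. Let us set
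\begin{flalign}
R_0:=B_{12}\cap\big(\{|z|>4\}\cup T_\delta\big)\,\Subset\,R\quad.
\end{flalign}

\begin{lem}\label{lem:theta}
Under either hypothesis of Theorem \ref{theo:cutting}, $\theta$ extends to an injective homomorphism on $\AAA(R_0)$.
\end{lem}
\begin{proof}
Suppose first that $\AAA$ extends to $\Loc_\sph$, so that it defines a spatial net on all of $\Sigma'$. There $F$ commutes with $\N:=E\vee\AAA(\{r>3\}\cap B_{12})$. By additivity and (T1),
\begin{flalign}
\AAA(R_0)\,\cong\,\AAA(\iota R_0)\,\subseteq\,\AAA(r<5)\vee\AAA(\{r>3\}\cap B_{12})\,\subseteq\,\N\vee F\,\cong\,\N\otimes\B(\K_0)\quad.
\end{flalign}
Since $\N\subseteq\AAA(\{r>1\}\cap B_{12})$, it is identified by \eqref{eqn:covariance} with a subalgebra of $\AAA(B_{12})$ on the original surface. The composite is injective and satisfies (a) and (b).

Suppose now that $\AAA$ satisfies descent. We check that $\theta$ is a local representation on $R$. The only case to consider is that of disjoint $V$ and $V'$ of types (a) and (b). After refining, we may assume that $V'\Subset\{3<r<8\}$ or $V'\subseteq\{r>7\}$. In the first case, both algebras belong to the net on $X'$, where they commute. On both of them, $\theta$ is given by the single isomorphism
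\begin{flalign}
\big(E\vee\AAA(V')\big)\vee F\,\cong\,\big(E\vee\AAA(V')\big)\otimes\B(\K_0)\quad.
\end{flalign}
In the second case, $\AAA(V')\otimes1$ commutes with $E\otimes\B(\K_0)$. By Lemma \ref{lem:spatialdescent}, $\theta$ therefore extends to some $R_1$ with $R_0\Subset R_1\Subset R$. By (S), there is a type I factor between $\AAA(R_0)$ and $\AAA(R_1)$, and a homomorphism on a factor is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cutting}]
By (a), (b) and additivity, the homomorphism of Lemma \ref{lem:theta} satisfies
\begin{flalign}\label{eqn:thetaimage}
\theta\big(\AAA(T_\delta\cap B_9)\big)\,\subseteq\,\AAA(L\cap B_9)\otimes\B(\K_0)\quad,
\end{flalign}
and $\theta(a)=a\otimes1$ for $a\in\AAA(4<|z|<12)$. It remains to implement $\theta$ by a localized unitary.

Apply Lemma \ref{lem:collar} to the chart $\bbR^n$ with the function $|z|-4$. This gives commuting type I factors $\widetilde{F}\subseteq\AAA(B_7)$ and $\widetilde{E}\subseteq\AAA(5<|z|<11)$ with $\AAA(B_9)\subseteq\widetilde{F}\vee\widetilde{E}$. Consider
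\begin{flalign}
\P:=\widetilde{E}\vee\AAA(T_\delta\cap B_9)\,\subseteq\,\AAA(R_0)\cap(\widetilde{F}\vee\widetilde{E})\quad,\qquad\P_0:=\P\cap\widetilde{E}'\,\subseteq\,\widetilde{F}\quad.
\end{flalign}
By (T1), $\P=\P_0\vee\widetilde{E}$. The map $\theta$ is the identity on $\widetilde{E}$, and by \eqref{eqn:thetaimage} it sends $\P$ into $(\widetilde{F}\vee\widetilde{E})\otimes\B(\K_0)$. Hence it sends $\P_0$ into the relative commutant of $\widetilde{E}\otimes1$, which is $\widetilde{F}\otimes\B(\K_0)$.

Thus $a\mapsto a\otimes1$ and $\theta$ are two embeddings of $\P_0$ into the type I factor $\widetilde{F}\otimes\B(\K_0)$. Put $\K:=\K_0\otimes\ell^2$. By (T2), there exists a unitary $u\in\widetilde{F}\otimes\B(\K)$ with $u(a\otimes1)u^\ast=\theta(a)\otimes1$, for all $a\in\P_0$. The same identity holds for $a\in\widetilde{E}$, which commutes with $u$, and hence on all of $\P$. Together with \eqref{eqn:thetaimage}, this proves \eqref{eqn:cutting}.
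\end{proof}

\section{\label{sec:reps}Local representations}
\begin{assu}\label{assu:modelled}
Throughout this section, $\DDD$ is a descent datum on an arbitrary $M\in\Loc$. We assume that each patch $U$ is planar and that $\DDD$ is isomorphic on $U$ to $\AAA_U$, for some theory $\AAA$ with the cutting property. The theory may depend on $U$.
\end{assu}

\subsection{The case of Cauchy surfaces}
Let $W$ be an open subset of a Cauchy surface of $M$. Given any open cover of $W$, there exists a smooth triangulation each of whose closed simplices lies in a member of the cover \cite{Munkres}. Every compact subset lies in a finite subcomplex, which can be built by adding one simplex at a time, faces first.

\begin{constr}\label{constr:simplex}
Let $K=K_0\cup\sigma$ be obtained from a finite subcomplex $K_0$ by adding a $j$-simplex $\sigma$ with boundary in $K_0$. Let $N_0\subseteq W$ be an open neighborhood of $K_0$, and let $G\subseteq W$ be an open neighborhood of $\sigma$ inside a patch. The set $\sigma\setminus N_0$ is a compact subset of the interior of $\sigma$. A thin tubular neighborhood of a large ball in this interior gives a chart $B\cong\bbR^j\times\bbR^{n-j}$ with
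\begin{flalign}
B\Subset G\quad,\qquad B\cap K_0=\varnothing\quad,\qquad B\cap\sigma=\{y=0\}\quad,\qquad\sigma\setminus N_0\subseteq\{|x|<1\}\quad.
\end{flalign}
After rescaling $y$, we also have $\ovr{L}\subseteq N_0$. Let $\delta$, $\K_\sigma$ and $u_\sigma\in\DDD(B_7)\otimes\B(\K_\sigma)$ be provided by the cutting property in this chart. Then
\begin{flalign}
N:=N'\cup N''\quad,\qquad N':=T_\delta\cap B_9\quad,\qquad N'':=N_0\setminus\ovr{B_8}\quad,
\end{flalign}
is an open neighborhood of $K$.
\end{constr}

\begin{propo}\label{prop:swap}
Let $\pi$ be a local representation on $W$, and let $K\subseteq W$ be compact. Then there exist an open neighborhood $N$ of $K$, a Hilbert space $\K$ and a unitary $w\in\pi(W)\otimes\B(\K)$ with
\begin{flalign}\label{eqn:swap}
w\,\big(\pi(N)\otimes1\big)\,w^\ast\,\subseteq\,1\otimes\B(\K)\quad.
\end{flalign}
If $W=Z\cup X$ is a union of two opens, then one can arrange that $w=w_Zw_X$, with unitaries $w_Z\in\pi(Z)\otimes\B(\K)$ and $w_X\in\pi(X)\otimes\B(\K)$.
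\end{propo}
\begin{proof}
Choose a triangulation subordinate to the cover on which $\pi$ is defined. We may assume that $K$ is a finite subcomplex and argue by induction, the empty complex being trivial. Suppose that $N_0$, $\K_0$ and $w_0$ have been found for $K_0$. Apply Construction \ref{constr:simplex}, with $G$ so small that $\pi$ is defined on $\DDD(B)$, and set $u:=(\pi\otimes\id)(u_\sigma)$.

By \eqref{eqn:cutting}, conjugation with $u$ maps $\pi(N')\otimes1$ into $\pi(L)\otimes\B(\K_\sigma)$. It fixes $\pi(N'')\otimes1$ pointwise, because $N''$ is disjoint from $B_7$. Since $L$ and $N''$ lie in $N_0$, additivity gives
\begin{flalign}
u\,\big(\pi(N)\otimes1\big)\,u^\ast\,\subseteq\,\pi(N_0)\otimes\B(\K_\sigma)\quad.
\end{flalign}
Hence $\K:=\K_0\otimes\K_\sigma$ and $w:=w_0\,u$ satisfy \eqref{eqn:swap}.

For the last statement, take the triangulation subordinate also to $\{Z,X\}$. Add first the simplices which lie in $Z$, choosing $G\subseteq Z$, and then the remaining ones, choosing $G\subseteq X$.
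\end{proof}

\begin{cor}\label{cor:spatialunique}
Let $V\Subset W$ be open.
\begin{itemize}
\item[(a)] If $\pi$ is a local representation on $W$ and $e\in\pi(W)'$ is a non-zero projection, then $a\mapsto ae$ is injective on $\pi(V)$.
\item[(b)] Any two local representations on $W$ are equivalent on $V$.
\item[(c)] If $V$ is relatively compact in a patch, then every local representation on $W$ extends to $V$.
\end{itemize}
\end{cor}
\begin{proof}
For (a), apply Proposition \ref{prop:swap} to $\ovr{V}$ and write $w(a\otimes1)w^\ast=1\otimes b$. The unitary $w$ commutes with $e\otimes1$. So $ae=0$ implies $e\otimes b=0$, and then $a=0$. For (b), apply (a) to $\pi\oplus\pi'$ and the projections onto its two summands. For (c), choose $V\Subset V^+\Subset W$ with $V^+$ relatively compact in the patch. Then apply (b) on $V^+$ to $\pi$ and a faithful representation of $\DDD(V^+)$.
\end{proof}

\begin{propo}\label{prop:spatialexist}
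Every compact subset of $W$ has an open neighborhood which admits a local representation on a separable Hilbert space.
\end{propo}
\begin{proof}
We use the same induction, starting from the Hilbert space $\bbC$ for the empty complex. Let $\pi_0$ be a local representation on $N_0$, and apply Construction \ref{constr:simplex}. By Corollary \ref{cor:spatialunique} (c), $\pi_0$ extends to all $V\Subset N_0\cap B$, and in particular to $L$. For small $V$ and $a\in\DDD(V)$, define
\begin{flalign}
\pi(a):=\begin{cases}
(\pi_0\otimes\id)\big(u_\sigma(a\otimes1)u_\sigma^\ast\big)&\text{if }V\Subset N'\quad,\\
\pi_0(a)\otimes1&\text{if }V\Subset N''\quad.
\end{cases}
\end{flalign}
The first line makes sense by \eqref{eqn:cutting}. The two lines agree when both apply, since then $u_\sigma$ commutes with $a\otimes1$.

It remains to check commutativity for disjoint $V\Subset N'$ and $V'\Subset N''$. After refining, $V'$ is either disjoint from $L$ or relatively compact in $N_0\cap B$. In the first case, $\pi_0(V')\otimes1$ commutes with $\pi_0(L)\otimes\B(\K_\sigma)$. In the second case, let $a\in\DDD(V)$ and $a'\in\DDD(V')$. Then $u_\sigma(a\otimes1)u_\sigma^\ast$ commutes with $u_\sigma(a'\otimes1)u_\sigma^\ast=a'\otimes1$. Both lie in $\DDD(L\cup V')\otimes\B(\K_\sigma)$, on which $\pi_0\otimes\id$ is a homomorphism.
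\end{proof}

\subsection{The case of spacetimes}
By \cite{BernalSanchez}, every Cauchy surface is a level set of a smooth temporal function $t$ all of whose level sets $\Sigma_s$ are Cauchy surfaces. The following lemma does not use the commutativity condition of Definition \ref{def:localrep}.

\begin{lem}\label{lem:propagation}
Let $t(p)\geq s$, and let $\pi$ be a local family on a neighborhood $\Omega$ of $J^-(p)\cap\{t\geq s\}$. Let $V\subseteq\Sigma_s\cap\Omega$ be an open neighborhood of $J^-(p)\cap\Sigma_s$. Then $\pi(O_p)\subseteq\pi(V)$ for some neighborhood $O_p$ of $p$. The same holds with past and future exchanged.
\end{lem}
\begin{proof}
The set $J^-(p)\cap\{t\geq s\}$ is compact. We can therefore choose $s=s_0<\dots<s_k=t(p)$ such that, for each $q\in J^-(p)\cap\Sigma_{s_i}$ with $i\geq1$, the set $J^-(q)\cap\{t\geq s_{i-1}\}$ lies in a member $U$ of the cover on which $\pi$ is defined. We show by induction on $i$ that each $q\in J^-(p)\cap\Sigma_{s_i}$ has a neighborhood $O_q$ with $\pi(O_q)\subseteq\pi(V)$. This is clear for $i=0$.

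For the step, choose an open neighborhood $V'\Subset U\cap\Sigma_{s_{i-1}}$ of $J^-(q)\cap\Sigma_{s_{i-1}}$ which is covered by the neighborhoods already found. Then $\pi(V')\subseteq\pi(V)$ by additivity. The point $q$ lies in the open set $D(V')\cap U$. Applying \eqref{eqn:timeslice} in $U$ gives $\pi(O_q)\subseteq\pi(V')$ for a small neighborhood $O_q$.
\end{proof}

By additivity, every local family on $M$ therefore satisfies
\begin{flalign}\label{eqn:shadow}
\pi(O)\,\subseteq\,\pi(V)\qquad\text{if}\qquad\big(J^+(\ovr{O})\cup J^-(\ovr{O})\big)\cap\Sigma\,\subseteq\,V\quad,
\end{flalign}
for all Cauchy surfaces $\Sigma$, all $O\in\RC(M)$ and all opens $V\Subset\Sigma$.

\begin{theo}\label{theo:unique}
Any two local representations of $\DDD$ on $M$ are equivalent on every $O\in\RC(M)$.
\end{theo}
\begin{proof}
Choose $V$ as in \eqref{eqn:shadow}, so that $(\pi\oplus\pi')(O)\subseteq(\pi\oplus\pi')(V)$. By Corollary \ref{cor:spatialunique} (a), the projections onto both summands are injective on the latter algebra.
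\end{proof}

\begin{theo}\label{theo:exist}
Every $O\in\RC(M)$ admits a local representation of $\DDD$ on a separable Hilbert space.
\end{theo}
\begin{proof}
Choose $t$ positive on $\ovr{O}$, and set $K:=J^-(\ovr{O})\cap\{t\geq0\}$ and $K_s:=K\cap\Sigma_s$. These sets are compact. Fix an auxiliary Riemannian distance on $M$. There exists $\lambda>0$ such that each ball of radius $4\lambda$ with center in $K$ lies in a patch. There exists $\tau>0$ such that $J^-(q)\cap\{t\geq t(q)-\tau\}$ lies in the open ball of radius $\lambda$ around $q$, for all $q\in K$.

Suppose that $\pi_s$ is a local representation on a neighborhood $W$ of $K_s$ in $\Sigma_s$. For each $q\in K\cap\{s\leq t\leq s+\tau\}$, choose an open neighborhood $V_q\Subset W$ of $J^-(q)\cap\Sigma_s$ and a causally convex open neighborhood $O_q\subseteq D(V_q)$ of $q$. Take both inside the ball of radius $\lambda$ around $q$. By Corollary \ref{cor:spatialunique} (c), $\pi_s$ extends to $V_q$. By \eqref{eqn:timeslice}, it then restricts to the algebras of all regions in $\RC(O_q)$. If $V_q$ meets $V_{q'}$, then all four sets are relatively compact in one patch, and $\pi_s$ extends to $V_q\cup V_{q'}$. So the prescriptions for $q$ and $q'$ are compatible and respect Einstein causality. If $V_q$ and $V_{q'}$ are disjoint, then so are $O_q$ and $O_{q'}$, and the prescriptions commute. We obtain a local representation on a neighborhood of $K\cap\{s\leq t\leq s+\tau\}$. Let $\pi_{s+\tau}$ be its restriction to $\Sigma_{s+\tau}$.

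We start from a $\pi_0$ given by Proposition \ref{prop:spatialexist} and repeat this step finitely many times. The representations from two consecutive steps agree near the common set $K_{s+\tau}$. Indeed, each of its points has a neighborhood inside the Cauchy development of an open in $\Sigma_{s+\tau}$ which is small for both. After shrinking their domains, they combine to a local family $\pi$ on a neighborhood $\Omega$ of $K$. Its restriction to each $\Omega\cap\Sigma_s$ is a local representation.

It remains to check Einstein causality on $O$. Let $p,q\in O$ be causally disjoint with $s:=t(p)\leq t(q)$. Choose disjoint open neighborhoods $V$ of $p$ and $V'$ of $J^-(q)\cap\Sigma_s$ in $\Omega\cap\Sigma_s$. Then $\pi(V)$ and $\pi(V')$ commute. By Lemma \ref{lem:propagation}, so do $\pi(O_p)$ and $\pi(O_q)$, for suitable neighborhoods of $p$ and $q$. Now let $O_1,O_2\subseteq O$ be causally disjoint, and let $O'_i\Subset O_i$. By compactness, $O_1'$ and $O_2'$ have open covers such that each product of two members lies in some $O_p\times O_q$ as above. By additivity, $\pi(O_1')$ and $\pi(O_2')$ commute, and hence so do $\pi(O_1)$ and $\pi(O_2)$.
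\end{proof}

\section{\label{sec:stack}Haag-Kastler stacks of von Neumann algebras}

\subsection{Descent and gluing}
\begin{propo}\label{prop:gluing}
Let $\DDD$ be a descent datum as in Assumption \ref{assu:modelled}. Then there exists a net on $M$ which restricts to $\DDD$. Every such net satisfies descent, as do its restrictions to causally convex opens, and it is unique up to a unique isomorphism which is the identity on $\DDD$.
\end{propo}
\begin{proof}
Assumption \ref{assu:modelled} is inherited by the restriction of $\DDD$ to any causally convex open. For $O\in\RC(M)$, choose $O\Subset O^+\in\RC(M)$ and a local representation $\pi$ on $O^+$ by Theorem \ref{theo:exist}. We define
\begin{flalign}
\BBB(O):=\pi(O)\quad.
\end{flalign}
Two choices can be compared on the intersection of the two regions $O^+$. By Theorem \ref{theo:unique}, they give isomorphic algebras, through a unique isomorphism which matches the small algebras. Thus $\BBB$ is a functor. It satisfies isotony, Einstein causality and additivity by construction. If $O$ is small, we may take for $\pi$ a faithful representation of $\DDD(O^+)$, which shows that $\BBB(O)=\DDD(O)$. For the time-slice axiom, let $O\subseteq O'$ be Cauchy, and let $\Sigma$ be a Cauchy surface of $O$. Applying \eqref{eqn:shadow} in the spacetime $O'$ gives $\pi(O')\subseteq\pi(\Sigma)\subseteq\pi(O)$.

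Now let $\BBB$ be any net which restricts to $\DDD$, and let $\pi$ be a local representation on $M$. For $O\Subset O^+$ in $\RC(M)$, Theorem \ref{theo:unique} on $O^+$ shows that $\pi$ is equivalent on $O$ to a faithful representation of $\BBB(O^+)$. By additivity, this means that $\pi$ extends to $\BBB(O)$. The same argument applies on each causally convex open. Uniqueness follows from Remark \ref{rem:counit}.
\end{proof}

\begin{theo}\label{theo:descent}
Let $\AAA$ be a theory on $\Loc$ whose net on the Minkowski spacetime satisfies (S) and (D). Then $\AAA$ satisfies descent. In particular, \eqref{eqn:hombijection} is bijective for $\AAA_M$, for every $M\in\Loc$, every causally convex open cover of $M$ and every net $\BBB$ on $M$.
\end{theo}
\begin{proof}
By Theorem \ref{theo:cutting}, the restriction of $\AAA$ to $\Loc_\pl$ has the cutting property. Hence the descent datum of $\AAA_M$ for a cover by planar patches satisfies Assumption \ref{assu:modelled}. The claims follow from Proposition \ref{prop:gluing} and Remark \ref{rem:counit}.
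\end{proof}

\begin{theo}\label{theo:extension}
For a complete theory $\AAA$ on $\Loc_\pl$, the following are equivalent:
\begin{itemize}
\item[(a)] $\AAA$ satisfies descent.
\item[(b)] $\AAA$ extends to a theory on $\Loc_\sph$.
\item[(c)] $\AAA$ extends to a theory on $\Loc$.
\end{itemize}
Restriction is an equivalence from the category of complete theories on $\Loc$ to the category of complete theories on $\Loc_\pl$ which satisfy descent.
\end{theo}
\begin{proof}
Item (c) implies (b) trivially and (a) by Theorem \ref{theo:descent}. Either of (a) and (b) gives the cutting property, by Theorem \ref{theo:cutting}. For $M\in\Loc$, the nets $\AAA_U$ and the isomorphisms $\alpha$ define a descent datum $\DDD_M$ for the cover by all planar causally convex opens $U\subseteq M$. Proposition \ref{prop:gluing} glues it to a net $\AAA_M$, which is the given one if $M$ is planar. For $f:M\to N$, the net $f^\ast\AAA_N$ also restricts to $\DDD_M$. This yields a unique isomorphism $\alpha_f:\AAA_M\to f^\ast\AAA_N$, and uniqueness implies the cocycle condition. So (c) holds.

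Finally, a morphism between the restrictions of two complete theories gives morphisms of the descent data on each $M$. These extend uniquely by \eqref{eqn:hombijection}, and the extensions are compatible with all $\alpha_f$ by additivity.
\end{proof}

\begin{defi}
For $M\in\Loc$, we denote by $\calHK^{\vN}(M)\subseteq\HK^{\vN}(M)$ the full subcategory of nets $\BBB$ with the following property: each point has a causally convex open neighborhood $U$ on which $\BBB$ is isomorphic to $\AAA_U$, for some complete theory $\AAA$ on $\Loc$. These categories form a $2$-subfunctor of $\HK^{\vN}$.
\end{defi}

\begin{theo}\label{theo:stack}
The $2$-functor $\calHK^{\vN}:\Loc^{\mathrm{op}}\to\CAT$ is a stack for the Grothendieck topology of all causally convex open covers.
\end{theo}
\begin{proof}
By Theorem \ref{theo:cutting} and Proposition \ref{prop:gluing}, every object of $\calHK^{\vN}(M)$ satisfies descent, and so do its restrictions. Hence the functor to the descent category of a cover $\U$ is fully faithful, by Remark \ref{rem:counit}. An object $\DDD$ of the descent category satisfies Assumption \ref{assu:modelled} after refining $\U$, so it glues to a net $\BBB\in\calHK^{\vN}(M)$. On each $U\in\U$, the nets $\BBB$ and $\DDD$ restrict to the same refined datum. By Proposition \ref{prop:gluing}, they are related by unique isomorphisms, which therefore agree on overlaps.
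\end{proof}

Theorem \ref{theo:stack} allows arbitrary gluing cocycles. For instance, a complete theory can be twisted by any flat bundle for its group of internal symmetries. The result is again an isotonous net of von Neumann algebras.

\subsection{Duality and Hilbert spaces on curved spacetimes}
\begin{theo}\label{theo:Hilbert}
Let $\BBB\in\calHK^{\vN}(M)$, for example $\BBB=\AAA_M$ for a complete theory, and let $\Sigma\subset M$ be any Cauchy surface.
\begin{itemize}
\item[(a)] The spatial net on $\Sigma$ satisfies Haag duality (D).
\item[(b)] If $\Sigma$ is compact, then $\BBB(\Sigma)$ is a type I factor. Up to unitary equivalence, $\BBB$ has exactly one irreducible local representation on $M$.
\end{itemize}
\end{theo}
\begin{proof}
For (a), let $\ovr{Y}\subseteq W:=Z\cup X$ and $a\in\BBB(Y)\cap\BBB(X)'$. Apply Proposition \ref{prop:swap} to $\ovr{Y}$ and a faithful representation of $\BBB(W)$, and write $w(a\otimes1)w^\ast=1\otimes b$ with $w=w_Zw_X$. Since $w_X$ commutes with $a\otimes1$, we find
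\begin{flalign}
a\otimes1\,=\,w_Z^\ast\,(1\otimes b)\,w_Z\,\in\,\BBB(Z)\otimes\B(\K)\quad.
\end{flalign}
Applying $\id\otimes\omega$, for a normal state $\omega$ on $\B(\K)$, gives $a\in\BBB(Z)$.

For (b), apply Proposition \ref{prop:swap} with $K=W=\Sigma$. The type I factor $w^\ast(1\otimes\B(\K))w$ lies between $\BBB(\Sigma)\otimes1$ and $\BBB(\Sigma)\otimes\B(\K)$. So $\id\otimes\omega$ is a normal conditional expectation from it onto $\BBB(\Sigma)$. The range of such an expectation is a direct sum of type I factors \cite{Tomiyama}. Applying Corollary \ref{cor:spatialunique} (a) to a central projection shows that there is only one summand. By \eqref{eqn:timeslice}, $\BBB(\Sigma)$ contains all algebras of the net. By descent, local representations on $M$ are therefore the same as representations of $\BBB(\Sigma)$.
\end{proof}

\subsection{Examples}
\begin{ex}\label{ex:KG}
Consider the Klein-Gordon field of positive mass. Let $\AAA_M(O)$ be the weak closure of the Weyl algebra of $O$ in the representation of a quasi-free Hadamard state. Such states exist \cite{FNW}, pull back along $\Loc$-morphisms and are locally quasi-equivalent \cite{Verch}. We therefore obtain a theory on $\Loc$, see also \cite[Section 3]{BFV}. Additivity follows from partitions of unity. On the Minkowski spacetime, (D) follows from Araki's duality theorem \cite{Araki} and Remark \ref{rem:duality}, and (S) follows from energy nuclearity \cite{BW,BDF}. Theorem \ref{theo:descent} thus strengthens the descent result of \cite{BGS} for this field to the level of von Neumann algebras.

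Completeness concerns only the time-zero net and not the dynamics. Hence the theorem applies equally to any interacting theory whose time-zero net on the Minkowski spacetime is isomorphic to the free one. By the locally Fock property \cite{GJ}, this includes any theory whose Minkowski net is that of a $P(\phi)_2$ model.
\end{ex}

\begin{ex}\label{ex:even}
We show that (D) cannot be dropped from Theorem \ref{theo:descent}. Let $\AAA$ be as in Example \ref{ex:KG}. Let $\AAA^+(O)$ be generated by the elements which are even under $\phi\mapsto-\phi$ and are localized in a connected component of $O$. The sign of a smeared field is an odd self-adjoint unitary, and such unitaries exist in every region. Inserting them on overlaps shows that $\AAA^+$ is additive, so it is a theory on $\Loc$.

This theory satisfies (S). It suffices to consider connected $V'$ and $V\Subset V''\Subset V'$. The canonical type I factor $F$ between $\AAA(V)$ and $\AAA(V'')$ is invariant under the symmetry \cite{DL}. Take an odd self-adjoint unitary $s$ localized in $V'\setminus\ovr{V''}$. Then $\{a_{\mathrm{even}}+a_{\mathrm{odd}}\,s:a\in F\}$ is a type I factor between $\AAA^+(V)$ and $\AAA^+(V')$.

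To see that descent fails, take a flat spacetime whose Cauchy surface is a torus. Quantize the Klein-Gordon field with values in a non-trivial flat real line bundle, in its ground state. On simply connected patches its algebras are identified with those of $\AAA$ up to the sign of the field. It therefore defines a local representation $\pi$ of $\AAA^+$. Choose a closed chain of small connected regions $O_1,\dots,O_k$ along a loop with holonomy $-1$. Choose odd self-adjoint unitaries $s_i$, localized in mutually causally disjoint subregions of $O_i\cap O_{i+1}$, with indices modulo $k$. The elements $b_i:=s_{i-1}s_i\in\AAA^+(O_i)$ satisfy $b_1\cdots b_k=1$, whereas $\pi(b_1)\cdots\pi(b_k)=-1$. So $\pi$ does not extend.
\end{ex}

\begin{rem}
We do not know whether the conditions in Theorem \ref{theo:extension} hold automatically for complete theories on $\Loc_\pl$. We also do not know whether, conversely to Theorem \ref{theo:descent}, descent implies Haag duality.
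\end{rem}

\appendix

\section{\label{app:geometry}Neighborhoods of Cauchy surfaces}
We refer to \cite[Chapter 14]{ONeill} for the causality theory used here. In particular, the Cauchy development of an acausal spacelike hypersurface without boundary is open and globally hyperbolic.

\begin{lem}\label{lem:thin}
Let $V$ be an open subset of a Cauchy surface of $M\in\Loc$. Then every open neighborhood $\Omega$ of $V$ contains a causally convex open with Cauchy surface $V$.
\end{lem}
\begin{proof}
For $p\in D(V)$, consider $C(p):=\big(J^-(p)\cap J^+(V)\big)\cup\big(J^+(p)\cap J^-(V)\big)$. This set is compact and contains $p$. It depends upper semicontinuously on $p$, because the causal relation is closed and causal diamonds are compact. Hence $O:=\{p\in D(V):C(p)\subseteq\Omega\}$ is an open neighborhood of $V$ inside $\Omega$. If $q$ lies on a causal curve from $p$ to $p'$, then $C(q)\subseteq C(p)\cup C(p')$. So $O$ is causally convex. Since $V\subseteq O\subseteq D(V)$, it has $V$ as a Cauchy surface.
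\end{proof}

\begin{lem}\label{lem:germs}
Let $k_t$, $|t|<\epsilon$, be a smooth family of Riemannian metrics on an oriented $n$-manifold $W$. Then the Cauchy development $M_0$ of $\{0\}\times W$ in $\big((-\epsilon,\epsilon)\times W,\,-dt^2+k_t\big)$ is an object of $\Loc$ with Cauchy surface $W$. Every isometric open embedding $M_0\to M$ which preserves both orientations and maps $W$ into a Cauchy surface $\Sigma$ of $M$ is a $\Loc$-morphism.
\end{lem}
\begin{proof}
The surface $\{0\}\times W$ is spacelike and acausal, which gives the first statement. For the second, suppose that a causal curve in $M$ with endpoints in $M_0$ leaves $M_0$. Extend it at both ends, inextendibly within $M_0$. Its maximal initial and final segments in $M_0$ are then two inextendible causal curves in $M_0$, so each of them meets $W$. Thus one causal curve meets $\Sigma$ twice, which is impossible.
\end{proof}

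To obtain \eqref{eqn:covariance}, apply Lemma \ref{lem:germs} to a relatively compact neighborhood of $\ovr{V}$. The two normal exponential maps give $\Loc$-morphisms $M\leftarrow M_0\to M'$, and \eqref{eqn:covariance} is the composite of the associated isomorphisms $\alpha$. By the cocycle condition and the time-slice axiom, it does not depend on the choices.

\end{document}
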